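# Asymptotic $C^{1,\gamma}$ regularity for tug-of-war with noise, and Schauder estimates for dynamic programming equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Parviainen and Rossi proved an asymptotic $C^{1,\gamma}$ estimate for translation invariant, uniformly elliptic dynamic programming equations with Lipschitz running cost. They left open the case of tug-of-war with noise. We prove an estimate that covers both, for merely bounded running cost and for every exponent below the optimal exponent of the limiting PDE. We also prove an estimate below the step size with exponentially small error, asymptotic $C^{2,\sigma}$ estimates, and an algebraic rate of convergence for game values and their discrete gradients. For the game with orthogonal noise, we show that the $C^{1,\gamma}$ estimate is false.

## 1. Setting and previous results

Let $n\ge2$. Functions are locally bounded and Borel on $\mathbb R^n$. We write $\|u\|_U=\sup_U|u|$ for the pointwise supremum and $\operatorname{avg}_Uu=|U|^{-1}\int_Uu$. A *quadratic* is a polynomial of degree at most two.

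Fix $\Lambda\ge1$, $\beta\in(0,1]$ and $\alpha=1-\beta$. With $\delta u(x,\xi)=u(x+\xi)+u(x-\xi)-2u(x)$, put
$$
\mathcal L^+_\varepsilon u(x)=\frac1{2\varepsilon^2}\Big(\alpha\sup_{\xi\in B_\Lambda}\delta u(x,\varepsilon\xi)+\beta\operatorname{avg}_{\xi\in B_1}\delta u(x,\varepsilon\xi)\Big).
$$
Define $\mathcal L_\varepsilon^-$ with $\inf$ in place of $\sup$. Following [BPR], an operator $\mathcal L$ is *admissible* if it commutes with translations and
$$
\mathcal L0=0,\qquad \mathcal L^-_\varepsilon w\le \mathcal L(u+w)-\mathcal Lu\le\mathcal L^+_\varepsilon w. \tag{H}
$$

The operator of *tug-of-war with noise* is
$$
\mathcal T_pu=\varepsilon^{-2}\Big(\tfrac12\sup_{z\in Z}I_zu+\tfrac12\inf_{z\in Z}I_zu-u\Big).
$$
For $2<p<\infty$ we use the standard game of [MPR]:
$$
Z=B_1,\qquad I_zu(x)=\alpha u(x+\varepsilon z)+\beta\operatorname{avg}_{B_\varepsilon(x)}u,\qquad \beta=\frac{n+2}{n+p}.
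$$
For $1<p\le2$ we use the game of [AP]. There $Z=\partial B_1$, and $I_zu(x)$ is the mean of $u(x+\varepsilon\xi)$ over $\{\xi\in B_1:z\cdot\xi>0\}$ with weight $(z\cdot\xi)^{p-2}$. In particular, $\mathcal T_2u(x)=\varepsilon^{-2}(\operatorname{avg}_{B_\varepsilon(x)}u-u(x))$.

To my knowledge, the best previous results are the following.

* **Admissible operators.** If $\mathcal Lu=f$ with $f$ Lipschitz, then [BPR, Theorems 3.4 and 3.7] give, for some small $\gamma>0$, the interior estimate
$$
\big|u(x)-2u(\tfrac{x+y}2)+u(y)\big|\le C\big(|x-y|^{1+\gamma}+\varepsilon^{1+\gamma}\big). \tag{1}
$$
They also give an asymptotic $\gamma$-Hölder estimate for $(u(x+te)-u(x))/(|t|+\varepsilon)$. Second order estimates are known in the different setting of lattice difference equations [KT].

* **Regularity for tug-of-war with noise.** Asymptotic Lipschitz estimates are known for $p>2$ [LPS1], and asymptotic Hölder estimates for the game of [AP]. For a variant with random step size, the gradients are bounded and converge weakly [ALP]. The operator $\mathcal T_p$ is not covered by [BPR], where $C^{1,\gamma}$ regularity for the game of [MPR] is called a well known open problem.

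* **Rates.** Quantitative comparison with a $p$-harmonic function is known when its gradient does not vanish [PS]. A rate without this assumption is known for a linear walk built from the limit function [LP].

## 2. New results

An **$\varepsilon$-scheme** in $U$ is an operator $\mathcal L$ such that, at every $x\in U$,
$$
\mathcal L_\varepsilon^-u(x)\le\mathcal Lu(x)\le\mathcal L^+_\varepsilon u(x), \tag{S1}
$$
$$
\varepsilon^2(\mathcal Lu_1-\mathcal Lu_2)(x)\le\sup_{B_{\Lambda\varepsilon}(x)}(u_1-u_2)-(u_1-u_2)(x). \tag{S2}
$$
No measurability in $x$ is required. Condition (H) implies both properties.

Let $\mathcal F$ be a family of uniformly elliptic functions of symmetric matrices, with common ellipticity constants and $F(0)=0$. We assume it is closed under locally uniform limits and under $F\mapsto t^{-1}F(t\,\cdot)$ for $t>0$. A scheme has **type $(\mathcal F,\eta)$** if, for some $F\in\mathcal F$,
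$$
|\mathcal LP(x)-F(M)|\le\eta|M|
$$
for all $x\in U$ and all quadratics $P$, where $M=D^2P$.

Put $A(z)=\mathrm{Id}+(p-2)z\otimes z$ and fix $\kappa,C_0>0$. A scheme has **type $(p,\eta)$** if
$$
\Big|\mathcal LP(x)-\kappa\operatorname{tr}\big(A(q/|q|)M\big)\Big|\le\eta|M|+C_0\frac{\varepsilon|M|^2}{|q|}\qquad\text{whenever }q=DP(x)\ne0. \tag{2}
$$
Lemma 1 shows that $\mathcal T_p$ has type $(p,0)$.

Under (H), $\mathcal LP(x)$ depends only on $x$ and $M$, since $\mathcal L^\pm_\varepsilon$ vanish on affine functions. We call $F(x,M)=\mathcal LP(x)$ the *symbol* of $\mathcal L$. For $N\ge0$, (H) gives
$$
\frac{\beta}{2(n+2)}\operatorname{tr}N\le F(x,M+N)-F(x,M)\le\frac{\Lambda^2}2\operatorname{tr}N. \tag{3}
$$
So every admissible operator has type $(\mathcal F,0)$, where $\mathcal F$ is the family defined by (3).

Let $\gamma_*$ be the supremum of those $\gamma\in(0,1)$ for which all viscosity solutions of $F(D^2h)=0$, $F\in\mathcal F$, belong to $C^{1,\gamma}_{\rm loc}$. For type $(p,\eta)$, use $p$-harmonic functions instead. In both cases $\gamma_*>0$ ([CC, Corollary 5.7], [D]). For convex or concave families, $\gamma_*=1$. For $p$-harmonic functions in the plane, [IM] gives $\gamma_*=1$ if $p\le2$, and
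$$
\gamma_*=\frac16\Big(1+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\Big)>\frac13\qquad\text{if }p>2.
$$

Fix $\varphi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders one and two. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$. Throughout,
$$
v=u*\varphi_\varepsilon .
$$
All theorems hold for $\varepsilon\le\varepsilon_0$. Unless stated otherwise, $\varepsilon_0$ and all constants depend only on $n,\Lambda,\beta$, the exponents, and $\mathcal F$ or $(p,\kappa,C_0)$.

**Theorem A.** *Let $0<\gamma<\gamma_*$. There are $\eta,C>0$ with the following property. Let $\mathcal L$ be an $\varepsilon$-scheme of type $(\mathcal F,\eta)$ or $(p,\eta)$ in $B_1$. If $\mathcal Lu=f$ in $B_1$ and $\|u\|_{B_1}+\|f\|_{B_1}\le K$, then*
$$
\|v\|_{C^{1,\gamma}(B_{1/2})}\le CK,\qquad \|u-v\|_{B_{1/2}}\le CK\varepsilon^{1+\gamma}.
$$
*In particular, this holds for every admissible operator and for $\mathcal T_p$, $1<p<\infty$.*

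Writing $u=v+(u-v)$ gives (1) and the difference quotient estimate of [BPR]. Thus Theorem A solves the open problem above. It also removes the Lipschitz assumption on $f$ and allows the operator to depend on $x$.

Solutions can be discontinuous, so some additive error is unavoidable. It can be made exponentially small if, with $W=u_1-u_2$,
$$
\big|W(x)+\varepsilon^2(\mathcal Lu_1-\mathcal Lu_2)(x)-\beta\operatorname{avg}_{B_\varepsilon(x)}W\big|\le\alpha\|W\|_{B_{\Lambda\varepsilon}(x)}. \tag{S3}
$$
This follows directly from (H), and it also holds for $\mathcal T_p$ with $p\ge2$. Write $\omega_u(t)=\sup\{|u(x)-u(y)|:x,y\in B_1,\ |x-y|\le t\}$.

**Theorem B.** *In Theorem A, suppose also that $\mathcal L$ commutes with translations and satisfies (S3). Then for $x,y\in B_{1/4}$ and $t=|x-y|$,*
$$
|u(y)-u(x)-Dv(x)\cdot(y-x)|\le CKt(t+\varepsilon)^\gamma+C\varepsilon^2\omega_f(t)+\exp(-c/\varepsilon)\,\omega_u(t).
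$$

For Lipschitz $f$, the right side of (1) therefore improves to $C\big(t(t+\varepsilon)^\gamma+\exp(-c/\varepsilon)\big)$.

**Theorem C.** *Let $0<\sigma<1$. Suppose that $\mathcal Lu=f$ in $B_1$, that $\|u\|_{B_1}+\|f\|_{B_1}\le K$, and that $|f(x)-f(y)|\le K(|x-y|+\varepsilon)^\sigma$.*

*(a) Let $\mathcal L$ satisfy (H), with $|F(x,M)-F(y,M)|\le L(|x-y|+\varepsilon)^\sigma|M|$. Assume either that $F$ is linear in $M$, or that it is convex or concave in $M$ and $\sigma$ is below the Evans–Krylov exponent for (3). Then, with constants depending also on $L$,*
$$
\|v\|_{C^{2,\sigma}(B_{1/2})}\le CK,\qquad\|u-v\|_{B_{1/2}}\le CK\varepsilon^{2+\sigma}.
$$

*(b) Let $\mathcal L=\mathcal T_p$, and suppose $|Dv(x_0)|\ge mK>0$ at some $x_0\in B_{1/4}$. Then the same estimates hold in a ball $B_r(x_0)$, with $r,\varepsilon_0,C$ depending only on $n,p,\sigma,m$.*

Part (a) gains a full derivative for the model equation $\mathcal L_\varepsilon^+u=f$ of [BPR].

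**Theorem D.** *For $1<p<\infty$ there is $\theta=\theta(n,p)>0$ with the following property. Let $\Omega$ be a bounded $C^2$ domain, $\Omega'\Subset\Omega$ and $g\in C^2(\mathbb R^n)$. Let $\mathcal T_pu=0$ in $\Omega$ and $u=g$ outside $\Omega$. Let $h$ be the $p$-harmonic function with boundary values $g$. Then*
$$
\|u-h\|_\Omega+\sup_{x\in\Omega',\,|e|=1}\Big|\frac{u(x+te)-u(x)}t-Dh(x)\cdot e\Big|\le C\varepsilon^\theta
$$
*for $t=\varepsilon$. If $p\ge2$, this holds for all $t\in[\exp(-c/\varepsilon),\varepsilon]$. Here $c,C,\varepsilon_0$ depend also on $\Omega,\Omega',g$.*

No assumption is made on the critical points of $h$. Section 8 shows that the range of $\gamma$ for $\mathcal T_p$ is sharp up to the endpoint, and that (1) fails for orthogonal noise.

### Method and quoted results

Differences of two game values need not satisfy the extremal inequalities, which obstructs the method of [BPR]. However, a game value minus an *affine* function does satisfy them, whatever the slope. This is enough for an improvement of flatness.

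The compactness method comes from Caffarelli [CC, Chapter 8], and we stop it at the microscopic scale as Avellaneda and Lin do [AL]. The alternative between bounded and unbounded slopes comes from [IS, APR]. Letting the improvement radius vary, so that qualitative regularity suffices, is a device also used in [STU]. Theorem D quantifies the comparison argument of [JLM]. We use the regularity of the limiting PDE and do not reprove it.

Besides classical linear theory and the weak comparison principle, we use the following results.

**(K1)** [ABP1, ABP2]. There are $\gamma_0,\varepsilon_1,C>0$, depending only on $n,\Lambda,\beta$, with the following property. If $\varepsilon<\varepsilon_1$, $\mathcal L_\varepsilon^+w\ge-a$ and $\mathcal L_\varepsilon^-w\le a$ in $B_1$, with $a\geq0$, then
$$
|w(x)-w(y)|\le C(\|w\|_{B_1}+a)(|x-y|^{\gamma_0}+\varepsilon^{\gamma_0})\qquad(x,y\in B_{1/2}).
$$

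**(K2)** [JLM]. A continuous viscosity solution of $\Delta_ph=0$ is $p$-harmonic in the weak sense. Only test functions with nonzero gradient at the touching point need be used.

**(K3)** Evans–Krylov [CC, Theorem 6.6]. Viscosity solutions of convex or concave uniformly elliptic equations $G(D^2h)=0$ are $C^{2,\sigma_*}_{\rm loc}$. The exponent $\sigma_*>0$ depends only on $n$ and the ellipticity constants.

**(K4)** [L, Theorem 1]. For $\Omega,g$ as in Theorem D, uniformly bounded weak solutions of $-\Delta_ph=\tau\in[0,1]$ with boundary values $g$ are uniformly bounded in $C^{1,a}(\overline\Omega)$, where $a=a(n,p)>0$.

## 3. The games are schemes

For the games take $\Lambda=1$ and $\kappa=1/(2(n+p))$. If $p\le2$, take $\beta=1/\operatorname{avg}_{B_1}|\xi_1|^{p-2}$. Define the linear operators
$$
L_zu=\varepsilon^{-2}\big(\tfrac12I_zu+\tfrac12I_{-z}u-u\big).
$$
Call $z^+,z^-\in Z$ *$d$-optimal at $x$* if $I_{z^+}u(x)\ge\sup_zI_zu(x)-d$ and $I_{z^-}u(x)\le\inf_zI_zu(x)+d$.

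**Lemma 1.** *Let $P$ be a quadratic with Hessian $M$.*

1. *We have $\mathcal L^-_\varepsilon u\le L_zu\le\mathcal L^+_\varepsilon u$ and $L_zP=\kappa\operatorname{tr}(A(z)M)$.*
2. *If $z^\pm$ are $d$-optimal at $x$, then $L_{z^-}u(x)-d\varepsilon^{-2}\le\mathcal T_pu(x)\le L_{z^+}u(x)+d\varepsilon^{-2}$.*
3. *If also $\|u-P\|_{B_\varepsilon(x)}\le d$ and $q=DP(x)\ne0$, then, with $e=q/|q|$,*
$$
|z^\pm\mp e|\le C\Big(\frac{\varepsilon|M|}{|q|}+\sqrt{\frac d{\varepsilon|q|}}\Big).
$$
4. *$\mathcal T_p$ is an $\varepsilon$-scheme of type $(p,0)$.*

*Proof.* Write $I_zu(x)=\int u(x+\varepsilon\xi)\,d\mu_z(\xi)$. The probability measure $\frac12(\mu_z+\mu_{-z})$ on $B_1$ is symmetric and dominates $\beta$ times the uniform measure. For $p\le2$ this uses $|z\cdot\xi|^{p-2}\ge1$. The inequalities in part 1 follow.

The mean of $\mu_z$ is $bz$ for some $b=b(n,p)>0$, and its second moment matrix is $2\kappa A(z)$. For $p>2$ this is immediate. For $p\le2$ take $z=e_1$. The mean is parallel to $e_1$ and the mixed moments vanish, by symmetry. Polar coordinates give $\int(1-|\xi|^2)\,d\mu_z=2/(n+p)$. The functions
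$$
\partial_1\big[\xi_1^{p-1}(1-|\xi|^2)\big],\qquad \partial_j\big[\xi_1^{p-2}\xi_j(1-|\xi|^2)\big]\quad(j\ge2)
$$
have integral zero over the half ball. Hence $\int\xi_1^2\,d\mu_z=\frac{p-1}{n+p}$ and $\int\xi_j^2\,d\mu_z=\frac1{n+p}$.

In both cases,
$$
I_zP(x)=P(x)+b\varepsilon\,DP(x)\cdot z+\kappa\varepsilon^2\operatorname{tr}(A(z)M), \tag{4}
$$
which completes part 1. Part 2 follows from $\inf_zI_zu\le I_{-z^+}u$ and $\sup_zI_zu\ge I_{-z^-}u$.

In part 3 we have $I_{z^+}P(x)\ge\sup_zI_zP(x)-3d$. Compare with the value of (4) at $e\in\overline Z$. Since $|z^+|\le1$,
$$
\tfrac12b\varepsilon|q||z^+-e|^2\le b\varepsilon|q|(1-e\cdot z^+)\le C\varepsilon^2|M||z^+-e|+3d.
$$
This gives the bound for $z^+$. The argument for $z^-$ is symmetric.

Letting $d\to0$ in parts 1 and 2 gives (S1). Doing the same in parts 1–3 with $u=P$ gives (2) with $\eta=0$, because $A(-e)=A(e)$. Finally, (S2) holds because each $\mu_z$ is a probability measure on $B_1$. ∎

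## 4. Proof of Theorem A

**Lemma 2 (compactness).** *Let $\mathcal L_k$ be $\varepsilon_k$-schemes in $B_1$, with $\varepsilon_k\to0$. Let $\ell_k$ be affine and $w_k=u_k-\ell_k$. Assume $\|w_k\|_{B_1}\le1$ and $\|\mathcal L_ku_k\|_{B_1}\to0$. Then a subsequence of $w_k$ converges uniformly on $B_{1/4}$ to a continuous function $w$.*

*If $P$ is a quadratic and $w-P$ has a strict local maximum at $x_0\in B_{1/4}$, then there are $x_k\to x_0$ with*
$$
\liminf_k\mathcal L_k(P+\ell_k)(x_k)\ge0.
$$
*At a strict local minimum the same holds with $\limsup\le0$.*

*Proof.* Second differences annihilate $\ell_k$. So (S1) gives $\mathcal L^-_{\varepsilon_k}w_k\le\mathcal L_ku_k\le\mathcal L^+_{\varepsilon_k}w_k$. By (K1),
$$
|w_k(x)-w_k(y)|\le C(|x-y|^{\gamma_0}+\varepsilon_k^{\gamma_0})\qquad\text{on }B_{1/2},
$$
with $C$ independent of $\ell_k$. A subsequence converges on a countable dense set, and the limit extends to a Hölder continuous function $w$. The same inequality, used with finite nets, makes the convergence uniform.

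Take a small closed ball about $x_0$ on which the maximum is strict. Choose $x_k$ in this ball where $w_k-P$ is within $\varepsilon_k^3$ of its supremum over the ball. Then $x_k\to x_0$. For large $k$, (S2) gives
$$
\mathcal L_ku_k(x_k)-\mathcal L_k(P+\ell_k)(x_k)\le\varepsilon_k.
$$
Minima are treated in the same way. ∎

Strictly touching quadratics suffice to verify the viscosity inequalities below. Indeed, one can replace a $C^2$ test function by its Taylor polynomial $\pm t|x-x_0|^2$ and let $t\downarrow0$.

**Lemma 3 (improvement of flatness).** *Let $0<\gamma<\gamma_*$. There is $\eta\in(0,1/4)$ with the following property. Let $\mathcal L$ be an $\varepsilon$-scheme of type $(\mathcal F,\eta)$ or $(p,\eta)$ in $B_1$, with $\varepsilon\le\eta$. Suppose $\|\mathcal Lu\|_{B_1}\le\eta$ and $\|u-\ell\|_{B_1}\le1$ for some affine $\ell$. Then there are $\rho\in[\eta,1/4]$ and an affine $\ell'$ with*
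$$
\|u-\ell'\|_{B_\rho}\le\rho^{1+\gamma}.
$$

*Proof.* Otherwise there are counterexamples $\mathcal L_k,u_k,\ell_k$ with $\eta_k\to0$. Let $w$ be the limit from Lemma 2, let $q_k=D\ell_k$, and fix $\gamma'\in(\gamma,\gamma_*)$. After passing to a subsequence, one of three cases occurs.

*Type $\mathcal F$.* The functions $F_k$ are equi-Lipschitz and vanish at $0$, so we may assume $F_k\to F\in\mathcal F$ locally uniformly. Then $\mathcal L_k(P+\ell_k)(x_k)\to F(D^2P)$. By Lemma 2, $F(D^2w)=0$ in the viscosity sense.

*Type $p$, with $q_k\to q$.* Suppose $P$ touches $w$ strictly at $x_0$ and $q'=q+DP(x_0)\ne0$. By (2),
$$
\mathcal L_k(P+\ell_k)(x_k)\to\kappa\operatorname{tr}\big(A(q'/|q'|)D^2P\big).
$$
By Lemma 2 and (K2), $w(x)+q\cdot x$ is $p$-harmonic.

*Type $p$, with $|q_k|\to\infty$ and $q_k/|q_k|\to e$.* Now (2) gives $\mathcal L_k(P+\ell_k)(x_k)\to\kappa\operatorname{tr}(A(e)D^2P)$ for every $P$. So $\operatorname{tr}(A(e)D^2w)=0$. The matrix $A(e)$ is constant and positive definite, so $w$ is smooth.

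In every case $w$ is $C^{1,\gamma'}$ near $0$. Let $\ell_\infty$ be its first order Taylor polynomial there. For some $\rho\in(0,1/4)$, depending on $w$,
$$
\|w-\ell_\infty\|_{B_\rho}\le\tfrac12\rho^{1+\gamma}.
$$
For large $k$ we have $\rho\ge\eta_k$ and $\|u_k-\ell_k-\ell_\infty\|_{B_\rho}\le\rho^{1+\gamma}$. This is a contradiction. ∎

**Lemma 4.** *Let $k\in\{1,2\}$, $0<s<1$, $\varepsilon\le1/8$ and $\|u\|_{B_1}\le K$. Suppose that for all $x\in B_{1/2}$ and $r\in[\varepsilon,1/4]$ there is a polynomial $P_{x,r}$ of degree at most $k$ with $\|u-P_{x,r}\|_{B_r(x)}\le Kr^{k+s}$. Then*
$$
\|v\|_{C^{k,s}(B_{1/2})}\le CK,\qquad\|u-v\|_{B_{1/2}}\le CK\varepsilon^{k+s}.
$$

*Proof.* Put $v_r=u*\varphi_r$. Convolution with $\varphi_r$ fixes quadratics. So for $r/2\le r'\le r$ and $0\le j\le k+1$,
$$
|D^jv_{r'}(x)-D^jP_{x,r}(x)|\le CKr^{k+s-j}.
$$
The case $j=0$, $r'=r=\varepsilon$ bounds $u-v$. The case $j=k+1$ gives $|D^{k+1}v_r|\le CKr^{s-1}$ on $B_{1/2}$. For $j\le k$, summing over dyadic radii gives $|D^jv_r-D^jv|\le CKr^{k+s-j}$. Taking $r=1/4$ bounds $D^jv$.

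If $|x-y|\le\varepsilon$, the bound on $D^{k+1}v$ gives $|D^kv(x)-D^kv(y)|\le CK|x-y|^s$. If $\varepsilon<|x-y|\le1/4$, the same inequality follows by comparing with $v_r$ for $r=|x-y|$. For larger distances it follows from the bound on $D^kv$. ∎

*Proof of Theorem A.* For $\lambda,r>0$, the rescaled operator
$$
\widetilde{\mathcal L}\phi(x)=\frac{r^2}\lambda\,\mathcal L\Big[\lambda\phi\Big(\frac{\cdot-x_0}r\Big)\Big](x_0+rx)
$$
is an $(\varepsilon/r)$-scheme of the same type. Indeed, (S1), (S2) and (2) are invariant, and $F$ is replaced by $t^{-1}F(t\,\cdot)$ with $t=\lambda/r^2$.

Take $\eta$ from Lemma 3. We may assume $K>0$. Put $E=16K/\eta$ and fix $x_0\in B_{1/2}$. Call $r\le1/4$ *good* if $\|u-\ell\|_{B_r(x_0)}\le Er^{1+\gamma}$ for some affine $\ell$. The radius $1/4$ is good, with $\ell=0$.

Let $r\ge\varepsilon/\eta$ be good, and rescale with $\lambda=Er^{1+\gamma}$. The function $\tilde u=u(x_0+r\,\cdot)/\lambda$ is within $1$ of an affine function on $B_1$, and $|\widetilde{\mathcal L}\tilde u|\le r^{1-\gamma}K/E\le\eta$. Lemma 3 gives a good radius in $[\eta r,r/4]$.

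Repeat this until the radius falls below $\varepsilon/\eta$. Then for every $r\in[\varepsilon,1/4]$ there is a good radius in $[r,r/\eta]$. Lemma 4 now applies with $k=1$, $s=\gamma$ and constant $E\eta^{-2}$. ∎

## 5. Proof of Theorem B

For $t\ge\varepsilon$ the claim follows from Theorem A. For $t<\varepsilon$ we refine the argument used for jumps in [BPR, Section 5]. Put $\xi=y-x$, $\ell(z)=v(x)+Dv(x)\cdot(z-x)$ and
$$
W(z)=u(z+\xi)-u(z)-Dv(x)\cdot\xi=(u-\ell)(z+\xi)-(u-\ell)(z).
$$
By (S2), adding a constant to $u$ does not change $\mathcal Lu$. Apply (S3) to $u_1=u(\cdot+\xi)-Dv(x)\cdot\xi$ and $u_2=u$. For $|z-x|\le1/8$ this gives
$$
|W(z)|\le\alpha\|W\|_{B_{\Lambda\varepsilon}(z)}+\big|\operatorname{avg}_{B_\varepsilon(z)}W\big|+\varepsilon^2\omega_f(t).
$$
The symmetric difference of $B_\varepsilon(z)$ and $B_\varepsilon(z+\xi)$ has measure at most $Ct\varepsilon^{n-1}$. By Theorem A,
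$$
\big|\operatorname{avg}_{B_\varepsilon(z)}W\big|\le\frac{Ct}\varepsilon\|u-\ell\|_{B_{2\varepsilon}(z)}\le\frac{CKt}{\varepsilon}(|z-x|+\varepsilon)^{1+\gamma}.
$$
Let $a_j=\sup\{|W(z)|:|z-x|\le j\Lambda\varepsilon\}$ and $N=\lfloor1/(8\Lambda\varepsilon)\rfloor$. For $0\le j<N$,
$$
a_j\le\alpha a_{j+1}+CKt\varepsilon^\gamma(j+1)^2+\varepsilon^2\omega_f(t).
$$
Also $a_N\le\omega_u(t)+CKt$. Since $\alpha<1$, iteration gives
$$
|W(x)|=a_0\le CKt\varepsilon^\gamma+\beta^{-1}\varepsilon^2\omega_f(t)+\alpha^N(\omega_u(t)+CKt).
$$
Finally, $\alpha^N\le\exp(-c/\varepsilon)\le C\varepsilon^\gamma$. ∎

## 6. Proof of Theorem C

Let $\mathcal G$ be the family of linear, convex or concave functions, according to the case in part (a), that vanish at $0$ and satisfy (3). Let $\sigma$ be as in part (a).

**Lemma 5.** *There is $\eta\in(0,1/4)$ with the following property. Let $\mathcal L$ be an $\varepsilon$-scheme in $B_1$ with $\varepsilon\le\eta$. Suppose some $G\in\mathcal G$ satisfies*
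$$
|\mathcal LP-G(D^2P)|\le\eta(1+|D^2P|)\quad\text{in }B_1
$$
*for all quadratics $P$. If $\|u\|_{B_1}\le1$ and $\|\mathcal Lu\|_{B_1}\le\eta$, then there are $\rho\in[\eta,1/4]$ and a quadratic $Q$ with*
$$
G(D^2Q)=0,\qquad\|u-Q\|_{B_\rho}\le\rho^{2+\sigma},\qquad|D^2Q|\le C(n)\eta^{-2}.
$$

*Proof.* The last bound follows from the second, which gives $|Q|\le2$ on $B_\eta$. Suppose the first two conclusions fail along a sequence with $\eta_k\to0$. We may assume $G_k\to G\in\mathcal G$. By Lemma 2 with $\ell_k=0$, a subsequence of $u_k$ converges to a viscosity solution of $G(D^2w)=0$.

By (K3), or by smoothness in the linear case, $w\in C^{2,\sigma'}$ near $0$ for some $\sigma'>\sigma$. Its second order Taylor polynomial $Q$ satisfies $G(D^2Q)=0$, and $\|w-Q\|_{B_\rho}\le\frac12\rho^{2+\sigma}$ for some small $\rho$. By uniform ellipticity there are $t_k\to0$ such that $Q_k=Q+t_k|x|^2$ satisfies $G_k(D^2Q_k)=0$. For large $k$, the pair $\rho,Q_k$ gives a contradiction. ∎

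*Proof of part (a).* Assume $K>0$ and fix $x_0\in B_{1/2}$. With $r_0\le1/4$ and $E$ to be chosen, we construct radii with $r_{j+1}\in[\eta r_j,r_j/4]$, and quadratics $P_j$ with Hessians $M_j$, such that
$$
F(x_0,M_j)=f(x_0),\qquad\|u-P_j\|_{B_{r_j}(x_0)}\le Er_j^{2+\sigma},\qquad|M_{j+1}-M_j|\le C(n)\eta^{-2}Er_j^\sigma. \tag{5}
$$
By (3), we can take $P_0=s|x-x_0|^2$ satisfying the first condition, with $|s|\le CK$. As long as the construction continues, $|M_j|\le C(K+Er_0^\sigma)$.

Suppose $P_j$ is given and $r=r_j\ge\varepsilon/\eta$. Put $t=Er^\sigma$ and
$$
\tilde u(x)=\frac{(u-P_j)(x_0+rx)}{tr^2},\qquad G(M)=\frac{F(x_0,M_j+tM)-F(x_0,M_j)}t,
$$
$$
\widetilde{\mathcal L}\phi(x)=\frac1t\Big(\mathcal L\Big[P_j+tr^2\phi\Big(\frac{\cdot-x_0}r\Big)\Big]-\mathcal LP_j\Big)(x_0+rx).
$$
Then $\|\tilde u\|_{B_1}\le1$, $G\in\mathcal G$, and $\widetilde{\mathcal L}$ satisfies (H) with step $\varepsilon/r$. Since $(r+\varepsilon)^\sigma\le2r^\sigma$, the hypotheses give, in $B_1$,
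$$
|\widetilde{\mathcal L}P-G(D^2P)|\le\frac{4L|M_j|}E+2Lr^\sigma|D^2P|,\qquad|\widetilde{\mathcal L}\tilde u|\le\frac{2(K+L|M_j|)}E.
$$
The quantities $4L|M_j|/E$, $2Lr^\sigma$ and $2(K+L|M_j|)/E$ are at most $C_1(K/E+r_0^\sigma)$, where $C_1$ is independent of $j,E,r_0$.

Choose $r_0$ with $C_1r_0^\sigma\le\eta/2$. Then choose $E=C_2K$ so large that $C_1K/E\le\eta/2$ and the second condition in (5) holds for $j=0$. Lemma 5 applies and yields $\rho$ and $Q$. Setting
$$
r_{j+1}=\rho r,\qquad P_{j+1}=P_j+tr^2Q\big((\cdot-x_0)/r\big)
$$
continues (5).

The construction runs until $r_j<\varepsilon/\eta$. So for each $r\in[\varepsilon,r_0]$, some $r_j$ lies in $[r,r/\eta]$. For $r\in[r_0,1/4]$ use the zero polynomial. Lemma 4 with $k=2$ finishes the proof. ∎

*Proof of part (b).* By homogeneity assume $K=1$. Fix $\gamma\in(0,\gamma_*)$. By Theorem A, $|Dv|\ge m/2$ in a ball of fixed radius about $x_0$. There the unit field $e=Dv/|Dv|$ is bounded in $C^\gamma$.

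At each $x$ choose $\varepsilon^3$-optimal vectors $z^\pm(x)$. By Lemma 1(2), there is $\vartheta(x)\in[0,1]$ such that the linear operator
$$
\widehat{\mathcal L}=\vartheta L_{z^+}+(1-\vartheta)L_{z^-}
$$
satisfies $|\widehat{\mathcal L}u-f|\le\varepsilon$. Hence $\hat f=\widehat{\mathcal L}u$ obeys $|\hat f(x)-\hat f(y)|\le3(|x-y|+\varepsilon)^\sigma$. By Lemma 1(1), $\widehat{\mathcal L}$ satisfies (H). Its symbol is $\kappa\operatorname{tr}(\hat A(x)M)$, where $\hat A=\vartheta A(z^+)+(1-\vartheta)A(z^-)$.

Apply Lemma 1(3) with the first order Taylor polynomial of $v$ at $x$ and $d=C\varepsilon^{1+\gamma}$. This gives $|\hat A-A(e)|\le C\varepsilon^{\gamma/2}$, so
$$
|\hat A(x)-\hat A(y)|\le C(|x-y|+\varepsilon)^{\gamma/2}.
$$
Part (a), rescaled, proves the claim in a smaller ball with exponent $\min\{\sigma,\gamma/2\}$.

Now suppose the claim holds in some ball with an exponent $s<\sigma$. Then $e$ is Lipschitz there. Apply Lemma 1(3) with the second order Taylor polynomial of $v$ and $d=C\varepsilon^{2+s}$. On the ball of half the radius, this gives $|\hat A-A(e)|\le C\varepsilon^{(1+s)/2}$. Part (a) then proves the claim in a smaller ball with exponent $\min\{\sigma,(1+s)/2\}$. We reach $\sigma$ after finitely many steps. ∎

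## 7. Proof of Theorem D

For $\tau\in[0,1]$, let $h_\tau$ be the weak solution of $-\Delta_ph_\tau=\tau$ with boundary values $g$, so that $h_0=h$. Comparison with constants and with $C-C'|x|^{p/(p-1)}$ bounds $h_\tau$ uniformly. By (K4), $\|h_\tau\|_{C^{1,a}(\overline\Omega)}\le C$.

**Step 1: stability.** Let $\bar p=\max\{p,2\}$. For $X,Y$ in a bounded set,
$$
(|X|^{p-2}X-|Y|^{p-2}Y)\cdot(X-Y)\ge c|X-Y|^{\bar p}.
$$
Testing both equations with $h_\tau-h$ and using Poincaré's inequality gives $\int_\Omega|h_\tau-h|^{\bar p}\le C\tau$. Extended by zero, $h_\tau-h$ is uniformly Lipschitz. Hence
$$
\|h_\tau-h\|_\Omega\le C\tau^{1/(n+\bar p)}. \tag{6}
$$

**Step 2: boundary estimate.** At each $x_0\in\partial\Omega$ there is an exterior tangent ball $B_s(y_0)$, with $s$ independent of $x_0$. The function
$$
\psi(x)=N\big(\exp(-k(s-\varepsilon)^2)-\exp(-k|x-y_0|^2)\big)
$$
is nonnegative within distance $\varepsilon$ of $\Omega$. Choose $k$ large, and then $N$ large, so that $\kappa\operatorname{tr}(A(z)D^2(g+\psi))\le-2$ in $\Omega$ for all $|z|\le1$. By Lemma 1 and Taylor's formula, for small $\varepsilon$,
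$$
\mathcal T_p(g+\psi)\le\sup_zL_z(g+\psi)\le-1\quad\text{in }\Omega.
$$
If $\sup_\Omega(u-g-\psi)>0$, then (S2) at a point within $\varepsilon^3$ of this supremum gives $1\le\varepsilon$, which is false. So $u\le g+\psi$. The same argument applies to $-u$. Taking $x_0$ nearest to $x$, we get
$$
|u(x)-g(x)|\le C(\operatorname{dist}(x,\partial\Omega)+\varepsilon)\qquad(x\in\Omega). \tag{7}
$$

**Step 3: comparison.** Fix an even integer $m\ge4$ with $\nu=(m-1)(p-1)-1>0$. Let $\tau=\varepsilon^{1/N_2}$, where $N_2=N_2(n,p)>1$ is chosen below. For $x\in\Omega$ put
$$
H(x)=\min_{y\in\overline\Omega}\big(h_\tau(y)+\tau^{-m}|x-y|^m\big)\le h_\tau(x).
$$
Choose $x\in\Omega$ with $(u-H)(x)\ge\sup_\Omega(u-H)-\varepsilon^3$, and let $y$ attain the minimum. Since $h_\tau$ is bounded, $|x-y|\le C_1\tau$. We claim that, for small $\varepsilon$,
$$
\operatorname{dist}(x,\partial\Omega)\le(C_1+1)\tau. \tag{8}
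$$
Suppose not. Then $B_\tau(x)$ and $B_\tau(y)$ lie in $\Omega$.

*A lower bound for the gradient.* Let $\phi(\zeta)=-\tau^{-m}|\zeta-x|^m-|\zeta-y|^m$. Then $h_\tau-\phi$ has a strict minimum at $y$. The distribution $\Delta_p\phi$ is a continuous function near $y$. For $x\ne y$ this holds because $D\phi(y)\neq0$. For $x=y$ it holds because $\Delta_p|\zeta|^m=c|\zeta|^\nu$. In both cases
$$
-\Delta_p\phi(y)=c\,\tau^{-m(p-1)}|x-y|^\nu.
$$
If this were less than $\tau$, the weak comparison principle on a small ball about $y$ would contradict the strict minimum. So $|x-y|^\nu\ge c\tau^{1+m(p-1)}$. For some $N_0=N_0(p)>0$ and small $\tau$, it follows that
$$
\mu:=|Dh_\tau(y)|=m\tau^{-m}|x-y|^{m-1}\ge\tau^{N_0}.
$$

*Smoothness near $y$.* Put $r=\tau^{N_1}$ and $\tilde h(\xi)=(h_\tau(y+r\xi)-h_\tau(y))/(r\mu)$. If $N_1=N_1(n,p)\ge1$ is large and $\tau$ is small, then in $B_1$
$$
|D\tilde h(0)|=1,\qquad[D\tilde h]_{C^a}\le Cr^a/\mu\le\tfrac12,\qquad-\Delta_p\tilde h=\tau r\mu^{1-p}\in[0,1].
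$$
Thus $\frac12\le|D\tilde h|\le\frac32$, and on this range the equation is smooth and uniformly elliptic. Difference quotients and Schauder estimates give $\|\tilde h\|_{C^3(B_{1/2})}\le C$. Therefore
$$
|D^2h_\tau|\le C\mu/r,\qquad|D^3h_\tau|\le C\mu/r^2\qquad\text{in }B_{r/2}(y).
$$

*The contradiction.* Take $N_2=2+N_0+2N_1$, so that $\varepsilon<r/2$. Let $P$ be the second order Taylor polynomial at $x$ of $h_\tau(\cdot+y-x)$. For $|\xi|<\varepsilon$, the point $y+\xi$ is a competitor in the definition of $H(x+\xi)$. Since $\mu\le C$,
$$
u(x+\xi)-u(x)\le h_\tau(y+\xi)-h_\tau(y)+\varepsilon^3\le P(x+\xi)-P(x)+C\varepsilon^3r^{-2}.
$$
By (S2), (2) and the equation for $h_\tau$,
$$
0=\mathcal T_pu(x)\le\mathcal T_pP(x)+C\varepsilon r^{-2}\le-\kappa\tau\mu^{2-p}+C\varepsilon r^{-2}\le-c\tau^{1+N_0}+C\tau^{2+N_0}.
$$
This is false for small $\tau$, which proves (8).

**Step 4: conclusion.** By (7), (8) and the Lipschitz bound for $h_\tau$,
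$$
(u-H)(x)\le u(x)-h_\tau(y)\le C\tau.
$$
So $u\le h_\tau+C\tau$ in $\Omega$. Using (6), and repeating the argument for $-u$, we obtain $\|u-h\|_\Omega\le C\varepsilon^{\theta_0}$ with $\theta_0=1/(N_2(n+\bar p))$.

Fix $0<\gamma<\min\{a,\gamma_*\}$. By Theorem A, on a neighbourhood of $\overline{\Omega'}$ the function $v-h$ is bounded in $C^{1,\gamma}$ and has size $O(\varepsilon^{\theta_0})$. Interpolation gives $\|Dv-Dh\|_{\Omega'}\le C\varepsilon^\theta$, where $\theta=\theta_0\gamma/(1+\gamma)$.

For $t=\varepsilon$, Theorem A shows that the difference quotient of $u$ is within $C\varepsilon^\gamma$ of $Dv\cdot e$. For $p\ge2$ and $t\le\varepsilon$, Theorem B bounds this error by $C\varepsilon^\gamma+Ct^{-1}\exp(-c'/\varepsilon)$. Taking $c=c'/2$ completes the proof. ∎

## 8. Sharpness

**Proposition 6.** *Theorem A is false for $\mathcal T_p$ if $\gamma_*<\gamma<1$, even when $f=0$.*

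*Proof.* Suppose the theorem holds with exponent $\gamma$, and let $h$ be $p$-harmonic near $\overline{B_1}$. The discrete Dirichlet problem has Borel solutions [LPS2, AP]. Approximate $h|_{\partial B_1}$ uniformly by smooth data. By Theorem D and the maximum principle, $h$ is a uniform limit in $B_1$ of solutions $u_k$ with $\varepsilon_k\to0$.

The corresponding functions $v_k$ are bounded in $C^{1,\gamma}(B_{1/2})$ and converge to $h$. So $h\in C^{1,\gamma}(B_{1/2})$. By scaling, every $p$-harmonic function is $C^{1,\gamma}_{\rm loc}$, and hence $\gamma\le\gamma_*$. ∎

The noise must also be nondegenerate. The interior equation of the game with orthogonal noise of Peres and Sheffield [PS] is
$$
u=\tfrac12\sup_{|z|\le1}J_zu+\tfrac12\inf_{|z|\le1}J_zu,\qquad J_zu(x)=\mathbb E\,u(x+\varepsilon z+\varepsilon\zeta). \tag{9}
$$
Here $\zeta$ is uniform on the sphere of radius $R|z|$ in $z^\perp$, and $R^2=(n-1)/(p-1)$.

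**Proposition 7.** *For every $1<p<\infty$, equation (9) has smooth, uniformly Lipschitz solutions $u_\varepsilon\to x_1$ for which (1) fails for every $\gamma>0$.*

*Proof.* Let $U(t)=t+a\cos2\pi t$, with $a>0$ so small that $U'\ge\frac12$ and $R^2|U''|\le\frac12$. Put $u_\varepsilon(x)=\varepsilon U(t)$, where $t=x_1/\varepsilon$.

We have $\mathbb E\zeta=0$. Since $\zeta\perp z$, also $\zeta_1^2\le R^2(|z|^2-z_1^2)\le2R^2(1-|z_1|)$. Taylor's formula gives
$$
|\varepsilon^{-1}J_zu_\varepsilon(x)-U(t+z_1)|\le\tfrac12(1-|z_1|).
$$
Because $U'\ge\frac12$, it follows that
$$
U(t-1)\le\varepsilon^{-1}J_zu_\varepsilon(x)\le U(t+1).
$$
The two bounds are attained at $z=-e_1$ and $z=e_1$. Since $U(t+1)+U(t-1)=2U(t)$, the function $u_\varepsilon$ solves (9). But $\delta u_\varepsilon(0,\varepsilon e_1/2)=-4a\varepsilon$, which is not $O(\varepsilon^{1+\gamma})$. ∎

The endpoint $\gamma=\gamma_*$ in Theorem A and the optimal $\theta$ in Theorem D are not determined here.

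## References

[ABP1] Á. Arroyo, P. Blanc, M. Parviainen, *Hölder regularity for stochastic processes with bounded and measurable increments*, arXiv:2109.01027.

[ABP2] Á. Arroyo, P. Blanc, M. Parviainen, *Local regularity estimates for general discrete dynamic programming equations*, arXiv:2207.01655.

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[ALP] A. Attouchi, H. Luiro, M. Parviainen, *Gradient and Lipschitz estimates for tug-of-war type games*, arXiv:1904.05147.

[AP] Á. Arroyo, M. Parviainen, *Hölder estimate for a tug-of-war game with $1<p<2$ from Krylov–Safonov regularity theory*, Rev. Mat. Iberoam. 40 (2024).

[APR] A. Attouchi, M. Parviainen, E. Ruosteenoja, *$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem*, J. Math. Pures Appl. 108 (2017).

[BPR] P. Blanc, M. Parviainen, J. D. Rossi, *Asymptotic $C^{1,\gamma}$-regularity for value functions to uniformly elliptic dynamic programming principles*, arXiv:2206.09001.

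[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[D] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983).

[IM] T. Iwaniec, J. Manfredi, *Regularity of $p$-harmonic functions on the plane*, Rev. Mat. Iberoam. 5 (1989).

[IS] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).

[JLM] P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).

[KT] H.-J. Kuo, N. Trudinger, *Schauder estimates for fully nonlinear elliptic difference operators*, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002).

[L] G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).

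[LP] H. Luiro, M. Parviainen, *Gradient walk and $p$-harmonic functions*, arXiv:1605.05564.

[LPS1] H. Luiro, M. Parviainen, E. Saksman, *Harnack's inequality for $p$-harmonic functions via stochastic games*, Comm. Partial Differential Equations 38 (2013).

[LPS2] H. Luiro, M. Parviainen, E. Saksman, *On the existence and uniqueness of $p$-harmonious functions*, arXiv:1211.0430.

[MPR] J. Manfredi, M. Parviainen, J. D. Rossi, *On the definition and properties of $p$-harmonious functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012).

[PS] Y. Peres, S. Sheffield, *Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian*, Duke Math. J. 145 (2008).

[STU] A. Sobral, E. V. Teixeira, J. M. Urbano, *Qualitative-to-quantitative regularity for degenerate equations*, arXiv:2610.13137.
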